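\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\vmin}{v_{\min}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\title{Pivot polytopes beyond products of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the piecewise linear isomorphism of Pilaud and Poullot from products of simplices to chain polytopes of forests, and prove that no other slope map sends the cones of the pivot fan to unions of braid cones. For very generic directions, we show that shuffles of associahedra have the fewest vertices among the pivot polytopes of arbitrary products, and we determine all cases of equality.
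\end{abstract}

\maketitle

\section{Introduction}

Consider the problem of maximizing a linear form $c$ over a polytope $P$. Given an auxiliary weight $\omega$, the max-slope pivot rule of A.~Black, J.~De Loera, N.~L\"utjeharms and R.~Sanyal~\cite{BDLS} leaves each vertex along the improving edge with the best ratio of $\omega$ to $c$. These edges form an arborescence, and the arborescences obtained as $\omega$ varies label the vertices of the pivot polytope of $(P,c)$. This polytope is a permutahedron for a cube~\cite{BDLS}, an associahedron for a simplex, and a constrainahedron for a product of two simplices~\cite{BLS}. V.~Pilaud and G.~Poullot unified these cases using the shuffle operation $\star$ of~\cite{CP} and the slope map, which lists the optimal slopes at the vertices.

\begin{theorem}[{\cite[Thm.~1.3]{PP}}]
\label{thm:PP}
Let $P$ be a product of simplices of dimensions $m_1,\dots,m_t$ and let $c$ be generic. The product slope map is a piecewise linear isomorphism between the normal fans of the pivot polytope of $(P,c)$ and of $\Asso(m_1)\star\dots\star\Asso(m_t)$.
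\end{theorem}

The link between other pivot polytopes and deformed permutahedra~\cite{Pos} is proposed as a research direction in~\cite{Pou,PP}. Related work treats cyclic polytopes~\cite{Pou}, and polymatroids with a special direction~\cite{BlS}. For general polytopes, upper bounds on the number of vertices of the pivot polytope appear in~\cite{BDLS}, while~\cite{ADZ} bounds the number of all monotone arborescences, max-slope or not.

This paper determines the range of Theorem~\ref{thm:PP}, and what remains of it for arbitrary factors. Call $(P,c)$ a \emph{forest program} if it is built from a point by products and by pyramids whose apex is the new lowest vertex. These programs are indexed by rooted forests $\Phi$, and products of simplices correspond to disjoint unions of chains. We attach to $\Phi$ an explicit deformed permutahedron $\D(\Phi)$, which is a shuffle of associahedra in the case of chains.

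\begin{theorem}
\label{thm:forest}
For any forest program with forest $\Phi$, the forest slope map is a piecewise linear isomorphism from the normal fan of the pivot polytope to the normal fan of $\D(\Phi)$.
\end{theorem}

Both theorems rest on the fact that $\dim P$ numbers suffice to record all the slopes. Our second result shows that this happens for no other linear program.

\begin{theorem}
\label{thm:converse}
The following are equivalent for a generic linear program $(P,c)$ of dimension $d$:
\begin{enumerate}[\rm(i)]
\item $(P,c)$ is a forest program,
\item the slope map sends each maximal cone of the pivot fan onto a union of braid cones,
\item for every weight, the optimal slopes take at most $d$ distinct values,
\item every max-slope arborescence uses at most $d$ edge directions.
\end{enumerate}
\end{theorem}

For arbitrary factors we therefore need another method. We count arborescences facet by facet, ordering the facets so that each one is incompatible with an earlier one. This requires $c$ to be \emph{very generic} (Definition~\ref{def:veryGeneric}). The condition excludes finitely many hyperplanes, and for a simplex it is ordinary genericity.

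\begin{theorem}
\label{thm:bound}
Let $P_1,\dots,P_t$ be any polytopes, of dimensions $m_1,\dots,m_t\ge1$, each with a very generic direction. The pivot polytope of $P_1\times\dots\times P_t$ has at least as many vertices as $\Asso(m_1)\star\dots\star\Asso(m_t)$. If $m_1+\dots+m_t\ge3$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item these two polytopes have the same number of vertices,
\item they are combinatorially isomorphic,
\item each $P_s$ is a simplex or a parallelogram.
\end{enumerate}
\end{theorem}

In particular, every very generic linear program of dimension $d\ge3$ has at least $\frac1{d+1}\binom{2d}{d}$ max-slope arborescences, with equality only for the simplex. The description of the equality cases fails for merely generic directions (Remark~\ref{rem:special}). We do not know whether the inequality survives there.

Section~\ref{sec:pivot} collects what we need on pivot fans. Sections~\ref{sec:forest}, \ref{sec:converse} and~\ref{sec:product} prove Theorems~\ref{thm:forest}, \ref{thm:converse} and~\ref{thm:bound} respectively.

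\section{Pivot fan and pivot polytope}
\label{sec:pivot}

Let $P\subset\R^d$ be a $d$-dimensional polytope. Directions and weights are linear forms. We always assume that $c$ is \emph{generic}, meaning that it is constant on no edge, and the words higher and lower refer to $c$. Each face has a unique highest vertex, its \emph{top}, and a unique lowest vertex, its \emph{bottom}. Those of $P$ are $\vmax$ and $\vmin$. A \emph{top face} is a face containing $\vmax$. We regard each face $F$ as a linear program, whose weights are the linear forms on the linear space $\lin F$ parallel to $F$. For a facet $F$, we fix a weight $n_F$ that is maximized exactly on $F$.

A neighbor $v$ of a vertex $u$ is \emph{improving} if it is higher than $u$. The \emph{direction} of the edge $uv$ is then $\delta(u,v):=(v-u)/c(v-u)$, and its \emph{slope} for a weight $\omega$ is $\omega(\delta(u,v))$.

\begin{definition}[\cite{BDLS,PP}]
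For $u\ne\vmax$, let $\tau^\omega(u)$ be the largest slope of an improving edge at $u$. The improving neighbors attaining it are \emph{$\omega$-optimal} at $u$. The weight $\omega$ is \emph{generic} if each $u\neq\vmax$ has a single $\omega$-optimal neighbor $\A^\omega(u)$. By an \emph{arborescence} we always mean a map of the form $\A^\omega$. The \emph{slope map} is $\theta(\omega):=(\tau^\omega(u))_{u\ne\vmax}$.
\end{definition}

An arborescence $\A$ \emph{accepts} a weight $\omega$ if $\A(u)$ is $\omega$-optimal at each $u\ne\vmax$. The weights accepted by $\A$ form a closed cone, on which $\theta$ is linear. By~\cite{BDLS}, these are the maximal cones of the normal fan of the pivot polytope, called the \emph{pivot fan}. Two weights \emph{conflict} if they have no common optimal neighbor at some vertex $u\neq\vmax$. In that case no arborescence accepts both.

\begin{lemma}
\label{lem:extension}
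Let $F$ be a facet. The arborescences of $F$ are exactly the restrictions to $F$ of the arborescences of $P$ that accept $n_F$. If such an arborescence of $P$ accepts $\omega$, then its restriction accepts $\omega|_F$.
\end{lemma}

\begin{proof}
At a vertex of $F$ other than its top, the $n_F$-optimal neighbors are the improving neighbors in $F$. So an arborescence accepting $n_F$ stays in $F$ at these vertices, and a neighbor in $F$ that is optimal in $P$ is optimal in $F$. Conversely, each arborescence of $F$ is defined by the restriction of a weight $\omega'$ that separates all edge directions of $P$. It is extended by $\A^{n_F+\varepsilon\omega'}$, which accepts $n_F$ for small $\varepsilon>0$.
\end{proof}

The \emph{shadow path} of an arborescence is its path from $\vmin$ to $\vmax$. The next fact is classical~\cite{BiS,BDLS}.

\begin{lemma}
\label{lem:shadow}
Let $\A$ accept $\omega$, and let $G$ be the face maximizing $\omega$. The shadow path of $\A$ passes through the bottom of $G$ and stays in $G$ until its top. In particular, every edge lies on some shadow path.
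\end{lemma}

\begin{proof}
We claim that each vertex $u\ne\vmax$ of the path maximizes $\omega-\tau^\omega(u)c$ over $P$, and hence so does $\A(u)$. This form never increases along an improving edge at $u$, which settles $u=\vmin$. By induction, any later $u$ maximizes some $\omega-\lambda c$. Then $\tau^\omega(u)\le\lambda$, so $\omega-\tau^\omega(u)c$ does not increase along the other edges at $u$ either. This proves the claim. Consequently, each point of the path maximizes $\omega$ among the points of $P$ of the same height.
\end{proof}

A \emph{braid cone} is a closed cone of the arrangement of the hyperplanes $x_i=x_j$. A \emph{piecewise linear isomorphism} of fans is a homeomorphism that maps each cone linearly onto a cone.

\section{Pivot fan of a forest program}
\label{sec:forest}

\subsection{Forests and their polytopes}

A \emph{forest} is a poset $\Phi=([m],\preceq)$ in which the elements below any given element form a chain. For $i\in[m]$, let $\Y_i$ be the set of antichains of $\{j\mid j\succ i\}$, including the empty one. Write $e_X:=\sum_{i\in X}e_i$. The \emph{chain polytope}~\cite{Sta} of $\Phi$ is
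\[
\Ch(\Phi):=\conv\{e_X\mid X\text{ antichain}\}=\Big\{y\in\R_{\ge0}^m\;\Big|\;\sum_{i\in S}y_i\le1\text{ for every chain }S\Big\}.
\]
Disjoint unions of forests give products, and adding a minimum $i$ gives a pyramid with apex $e_i$. By induction, the edges of $\Ch(\Phi)$ are therefore the pairs
\begin{equation}
\label{eq:edges}
e_X\longrightarrow e_{(X\ssm\{i\})\cup Y}\qquad\text{for an antichain $X$, $\;i\in X$ and $Y\in\Y_i$.}
\end{equation}
Call $c$ \emph{adapted} if $c(e_i)<c(e_Y)$ for all $i\in[m]$ and $Y\in\Y_i$. The edges~\eqref{eq:edges} are then improving and $\vmax=0$. The same induction shows that, up to affine isomorphism, the forest programs are the pairs $(\Ch(\Phi),c)$ with $c$ adapted.

\begin{definition}
For $i\ne k$, let $I(i,k)$ be the closed interval of $\Phi$ between $i$ and $k$ if they are comparable, and $\{i,k\}$ otherwise. We define
\[
\D(\Phi):=\sum_{1\le i<k\le m}\conv\{-e_j\mid j\in I(i,k)\}.
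\]
\end{definition}

For a chain, this is $\Asso(m)$ with the conventions of~\cite{PP}. The shuffle $\D\star\D'$ is the sum of $\D\times\D'$ and of all segments $[e_i,e_k]$ with one index from each factor~\cite{CP}. Hence $\D(\Phi\sqcup\Phi')$ is a translate of $\D(\Phi)\star\D(\Phi')$.

\subsection{Forest slope map}

Fix an adapted $c$. The \emph{forest slope map} is $\Theta(\omega):=(\tau^\omega(e_i))_{i\in[m]}$. For a disjoint union of chains, it is the product slope map of~\cite{PP}. By~\eqref{eq:edges}, the vector $x=\Theta(\omega)$ determines all slopes:
\begin{equation}
\label{eq:max}
\tau^\omega(e_X)=\max_{i\in X}x_i.
\end{equation}

\begin{lemma}
\label{lem:inverse}
The map $\Theta$ is a homeomorphism onto $\R^m$. Moreover, let $x=\Theta(\omega)$ and $Y\in\Y_i$. Then $e_Y$ is $\omega$-optimal at $e_i$ if and only if $x_k\le x_i$ for all $k\in Y$, and $x_j\ge x_i$ for all $j\succ i$ that are neither in $Y$ nor above an element of $Y$.
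\end{lemma}

\begin{proof}
For $\lambda\in\R$, set $h_i(\lambda):=\max_{Y\in\Y_i}(\omega-\lambda c)(e_Y)$. The difference
\begin{equation}
\label{eq:sign}
(\omega-\lambda c)(e_i)-h_i(\lambda)=\min_{Y\in\Y_i}\;c(e_Y-e_i)\,\big(\lambda-\omega(\delta(e_i,e_Y))\big)
\end{equation}
has the sign of $\lambda-\tau^\omega(e_i)$. So $\Theta(\omega)=x$ if and only if $\omega(e_i)=x_i\,c(e_i)+h_i(x_i)$ for all $i$. As $h_i$ only involves the values $\omega(e_j)$ with $j\succ i$, these equations determine $\omega$ recursively and continuously from any $x\in\R^m$. This proves the first claim.

By~\eqref{eq:sign}, the optimal antichains at $e_i$ are those attaining $h_i(x_i)$. An antichain in $\Y_i$ amounts to independent choices, for each $j$ covering $i$, of either $\{j\}$ or a member of $\Y_j$. Apply~\eqref{eq:sign} to $j$ with $\lambda=x_i$. It shows that $\{j\}$ is a best choice exactly when $x_j\le x_i$, and that the best members of $\Y_j$ are best choices exactly when $x_j\ge x_i$. Repeating this inside $\Y_j$ with the same $\lambda$ gives the second claim.
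\end{proof}

For a simplex with vertices $u_1,\dots,u_{m+1}$ in increasing order, and with $x_{m+1}:=-\infty$, the lemma reads
\begin{equation}
\label{eq:simplex}
u_k\text{ is $\omega$-optimal at }u_i\iff x_k\le x_i\ \text{ and }\ x_j\ge x_i\text{ for all }i<j<k,
\end{equation}
where $i<k$. The generic case of this formula is~\cite[Lem.~3.6]{PP}.

\subsection{Pivot fan of a forest program}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Assume that $x=\Theta(\omega)$ has distinct coordinates, and let $Y_i$ be the set of minimal elements of $\{k\succ i\mid x_k<x_i\}$. By~\eqref{eq:edges} and Lemma~\ref{lem:inverse}, the weight $\omega$ is generic, and $\A^\omega$ acts on an antichain $X$ by replacing the element $i\in X$ with largest $x_i$ by $Y_i$. Looking at antichains of size $1$ and $2$, we see that knowing $\A^\omega$ is equivalent to knowing the sets $Y_i$ and the order of $x_i$ and $x_k$ for all incomparable $i,k$.

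The sets $Y_i$ carry the same information as the positions of the minima of $x$ on the intervals of $\Phi$. Indeed, for $i\prec k$, we have $k\in Y_i$ if and only if the minimum on $I(i,k)$ is at $k$ and the minimum on $I(i,k)\ssm\{k\}$ is at $i$. Conversely, if $Y_i$ misses $I(i,k)$, the minimum on $I(i,k)$ is at $i$. Otherwise $Y_i$ meets $I(i,k)$ in a single element $j$, and the minimum is that of the shorter interval from $j$ to $k$.

Thus two vectors with distinct coordinates give the same arborescence if and only if they select the same vertex of $\D(\Phi)$. Such vectors are dense and $\Theta$ is a homeomorphism, so $\Theta$ maps each maximal cone of the pivot fan onto a maximal normal cone of $\D(\Phi)$. It is linear on these cones, hence also matches their faces.
\end{proof}

\begin{remark}
New combinatorial types appear for $m=4$. The forest with $1\prec2\prec3$ and $2\prec4$ gives a twofold pyramid over a square, whose pivot polytope has $18$ vertices. The shuffles of associahedra of the same dimension have $14$, $21$ or $24$ vertices.
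\end{remark}

\section{Characterization of forest programs}
\label{sec:converse}

An arborescence is a spanning tree, so its edge directions span $\R^d$. Call $(P,c)$ \emph{lean} if they form a basis for every arborescence, which is condition~(iv) of Theorem~\ref{thm:converse}. By Lemma~\ref{lem:extension}, faces of lean programs are lean. A lean quadrilateral is a parallelogram: its two arborescences each omit one edge at the bottom, and the two edges adjacent to the omitted one must be parallel.

Let $d\ge1$, and let $z$ be a highest vertex other than $\vmax$. Its only improving neighbor is $\vmax$, so every arborescence uses the direction $\zeta:=\delta(z,\vmax)$. Call a facet $F$ \emph{upper} if $n_F(\zeta)>0$ and \emph{lower} if $n_F(\zeta)<0$.

\begin{lemma}
\label{lem:twoValues}
Let $(P,c)$ be lean, let $F$ be an upper or lower facet, and let $u\neq\vmax$. Either $\tau^{n_F}(u)=0$, or $\tau^{n_F}(u)=n_F(\zeta)$ and $u$ has an improving edge of direction $\zeta$.
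\end{lemma}

\begin{proof}
Take an arborescence accepting $n_F$. Its directions include a basis of $\lin F$ and the vector $\zeta$, so it has no others.
\end{proof}

\begin{lemma}
\label{lem:wedge}
A lean program has exactly one upper facet, with top $\vmax$, and exactly one lower facet, with top $z$.
\end{lemma}

\begin{proof}
Both kinds exist since $P$ is bounded. Let $p$ be the top of a facet $F$. If $p\ne\vmax$, then $\tau^{n_F}(p)<0$. By Lemma~\ref{lem:twoValues}, upper facets thus have top $\vmax$.

Let $F$ be lower and set $\lambda:=n_F(\zeta)<0$. Then $p\ne\vmax$, so $\tau^{n_F}(p)=\lambda$ and $p$ has an improving neighbor $q$ in direction $\zeta$. The form $n_F-\lambda c$ increases along no edge at $p$, so it is maximal at $p$ and at $q$. If $q\neq\vmax$, then $\tau^{n_F}(q)\le\lambda<0$, so an edge of direction $\zeta$ also leaves $q$. This is impossible as $q$ is a vertex. Hence $q=\vmax$ and $p=z$.

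Suppose that $F\ne F'$ are of the same kind. At their common top, some edge of $F'$ is not in $F$. Its other endpoint $u\in F'$ has $\tau^{n_F}(u)>0$. By Lemma~\ref{lem:twoValues}, both facets are upper and an edge leaves $u$ in direction $\zeta$. This contradicts $n_{F'}(\zeta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i)$\Rightarrow$(ii). By Theorem~\ref{thm:forest}, $\Theta$ maps each maximal cone onto a union of braid cones of $\R^d$. On each of these, the map~\eqref{eq:max} only repeats coordinates, so its image is again a braid cone.

(ii)$\Rightarrow$(iii). These braid cones have dimension at most $d$, so their points have at most $d$ distinct coordinates.

(iii)$\Rightarrow$(iv). Every arborescence is defined by a weight that separates all edge directions.

(iv)$\Rightarrow$(i). We use induction on $d$, the case $d=0$ being clear. The upper facet is lean. So we may choose coordinates in which it is $\Ch(\Phi')\times\{0\}$, for a forest $\Phi'$ on $[d-1]$ to which $c$ is adapted, and in which $z=e_d$. By Lemma~\ref{lem:wedge}, only one other facet inequality involves $y_d$. Hence
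\[
P=\{(y,y_d)\mid y\in\Ch(\Phi'),\ 0\le y_d\le g(y)\},
\]
where $g$ is affine, nonnegative on $\Ch(\Phi')$, and $g(0)=1$.

For $i<d$, the $2$-face of $P$ over the edge $[0,e_i]$ is a triangle or a parallelogram, so $g(e_i)\in\{0,1\}$. Thus $g(y)=1-\sum_{i\in S}y_i$ for some $S\subseteq[d-1]$, and $S$ is a chain since $g\ge0$. By Lemma~\ref{lem:twoValues} for the lower facet, $y_d-g(y)$ increases along no improving edge. Hence $g(e_i)\le g(e_j)$ whenever $i\prec j$, and $S$ is closed downwards. Adding to $\Phi'$ a maximal element $d$ above exactly the elements of $S$ gives a forest $\Phi$ with $P=\Ch(\Phi)$.

It remains to check that $c(e_i)<c(e_Y)$ for $Y\in\Y_i$. Only the case $d\in Y$ is new. If the inequality fails, then $c(e_Y)<c(e_i)<c(e_{Y\ssm\{d\}})$. For the normal $-y_d$ of the upper facet, the improving edge from $e_Y$ to $e_i$ then has slope
\[
\frac1{c(e_i)-c(e_Y)}>\frac1{c(e_{Y\ssm\{d\}})-c(e_Y)}.
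\]
The right-hand side is the slope of $\zeta$, which contradicts Lemma~\ref{lem:twoValues}.
\end{proof}

A pyramid is simple only if it is a simplex. This gives a converse to Theorem~\ref{thm:PP}.

\begin{corollary}
A generic linear program on a simple polytope satisfies the conditions of Theorem~\ref{thm:converse} if and only if the polytope is a product of simplices, up to affine isomorphism.
\end{corollary}

\section{Pivot fan of an arbitrary product}
\label{sec:product}

\subsection{Conflicts between top facets}

\begin{definition}
\label{def:veryGeneric}
A generic direction $c$ is \emph{very generic} for $P$ if it vanishes on no line of the form $\lin F\cap(\lin E+\lin E')$, where $F$ is a face and $E,E'$ are edges with a common vertex.
\end{definition}

This condition passes to faces. For a simplex, all these lines are parallel to edges, so it adds nothing to genericity. In this subsection $c$ is very generic.

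A weight is \emph{untied} if two improving edges at the same vertex never have the same nonzero slope. Every facet normal $n_F$ is untied. Otherwise $n_F=\lambda c$ on a plane $\lin E+\lin E'$ with $\lambda\ne0$, and this plane meets $\lin F$ in a line on which $c$ vanishes.

A weight is \emph{admissible} if it is nonzero, untied and maximal at $\vmax$. Normals of top facets are admissible. The restriction of an admissible weight to a top facet $F$ is admissible, unless the weight is a positive multiple of $n_F$.

\begin{lemma}
\label{lem:key}
Let $W$ be a nonempty set of admissible weights. Let $W'$ be the set of normals of top facets that are not positive multiples of weights of $W$. If $W'\neq\varnothing$, then some weight of $W'$ conflicts with some weight of $W$.
\end{lemma}

\begin{proof}
The hypotheses force $d\ge2$. Assume that there is no such conflict. Let $G$ be the face where all weights of $W$ are maximal, and define $G'$ likewise for $W'$. Both are proper top faces. Every top facet contains $G$ or $G'$, so $G\cap G'=\{\vmax\}$. We make four observations, all symmetric in $W$ and $W'$.

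\smallskip
(a) \emph{If $\omega\in W$ and $\tau^\omega(u)\ne0$, the $\omega$-optimal neighbor at $u$ is unique, and is optimal for all of $W'$.} This holds because $\omega$ is untied and there is no conflict.

\smallskip
(b) \emph{If $v$ is optimal at $u$ for all of $W\cup W'$, then it is the only improving neighbor of $u$.} For an improving neighbor $v'$, put $q:=\delta(u,v)-\delta(u,v')$. Then $c(q)=0$ and $n_F(q)\ge0$ for all top facets $F$. These normals span the space of weights, and $c$ is a combination of all of them with positive coefficients. So $q=0$.

\smallskip
(c) \emph{The bottom $u$ of a top face $H$ with $\dim H\ge2$ lies in $G\cup G'$.} Otherwise some $\omega\in W$ and some $\omega'\in W'$ are positive on $\vmax-u$. This vector is a nonnegative combination of the directions of the edges of $H$ at $u$. Hence $\tau^\omega(u)>0$ and $\tau^{\omega'}(u)>0$. By~(a) and~(b), $u$ has a single improving neighbor, contradicting $\dim H\ge2$.

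\smallskip
(d) \emph{If $z$ is a highest vertex of $G$ other than $\vmax$, then $\vmax$ is its only improving neighbor in $P$.} The neighbors optimal at $z$ for all of $W$ are its improving neighbors in $G$, that is, $\vmax$ alone. Let $\omega'\in W'$. If $\tau^{\omega'}(z)\ne0$, then $\vmax$ is $\omega'$-optimal by~(a). If $\tau^{\omega'}(z)=0$, it is $\omega'$-optimal since its slope is nonnegative. Now apply~(b).

\smallskip
By~(c) with $H=P$ and by symmetry, we may assume that $G\ne\{\vmax\}$. Take $z$ as in~(d). Let $H$ be a $2$-face containing the edge $z\vmax$, and let $p$ be the other neighbor of $\vmax$ in $H$. If $p\notin G$, then $H\cap G=[z,\vmax]$ and $H\cap G'\subseteq[p,\vmax]$. By~(c) and~(d), $p$ is then the bottom of $H$ and lies in $G'$.

The $2$-faces containing an edge span $\R^d$, so $\lin G+\lin G'=\R^d$. In particular $G'\ne\{\vmax\}$, and we may take $z'\in G'$ as in~(d). Each top facet normal vanishes on $\lin G$ or on $\lin G'$, so the tangent cone of $P$ at $\vmax$ is the direct sum of those of $G$ and $G'$. The edges $z\vmax$ and $z'\vmax$ therefore lie in a common $2$-face. By the previous paragraph its bottom is $z'$, which contradicts~(d).
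\end{proof}

\subsection{Lower bound}

Let $\m=(m_1,\dots,m_t)$, where we now allow zero entries, corresponding to factors that are points. Write $\m^r$ for $\m$ with its $r$th entry decreased by one. Let $e_{s,i}$ be the $i$th basis vector of the $s$th block of $\R^{m_1}\times\dots\times\R^{m_t}$.

For $0\le k\le m_s$, let $\alpha(\m;s,k)$ be the number of maximal normal cones of $\Asso(m_1)\star\dots\star\Asso(m_t)$ that contain none of $e_{s,1},\dots,e_{s,k}$. Thus $\alpha(\m):=\alpha(\m;s,0)$ is the number of vertices of the shuffle. Finally, set $j^-:=\max(j-1,0)$ and
\[
J(\m;s,k):=\{(r,j)\mid r\in[t],\ 0\le j<m_r,\text{ and }j\ge k\text{ if }r=s\}.
\]
The next recursion is a version for products of the deletion of an immediate leaf in~\cite{BLS}.

\begin{lemma}
\label{lem:recursion}
For $\m\ne0$, we have $\alpha(\m;s,k)\le\sum_{(r,j)\in J(\m;s,k)}\alpha(\m^r;r,j^-)$.
\end{lemma}

\begin{proof}
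Consider a product of simplices, where the $r$th factor has vertices $u_{r,1},\dots,u_{r,m_r+1}$ in increasing order. For $i\in[m_r]$, let $n_{r,i}$ be the normal of the facet omitting $u_{r,i}$. Then $\Theta(n_{r,i})$ is a positive multiple of $e_{r,i}$. By Theorem~\ref{thm:PP}, $\alpha(\m;s,k)$ counts the arborescences accepting none of $n_{s,1},\dots,n_{s,k}$. An arborescence accepts $n_{r,i}$ if and only if
\begin{itemize}
\item at each vertex with $r$th entry $u_{r,i}$, it moves this entry to $u_{r,i+1}$, and
\item it never moves an entry to $u_{r,i}$.
\end{itemize}

Every maximal braid cone contains a basis vector. So each counted arborescence $\A$ accepts some $n_{r,j+1}$. Choose such an $r$, and then the smallest $j$. We have $(r,j)\in J(\m;s,k)$. By the first condition, $\A$ is determined by its restriction to the facet omitting $u_{r,j+1}$. For $i<j$, the two conditions for $n_{r,i}$ hold for $\A$ as soon as they hold for this restriction. So the restriction accepts none of $n_{r,1},\dots,n_{r,j-1}$, which leaves at most $\alpha(\m^r;r,j^-)$ possibilities.
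\end{proof}

Now let $P=P_1\times\dots\times P_t$, where $P_s$ has dimension $m_s$ and a very generic direction. Weights of a factor are extended by zero to $P$. Two weights that conflict in a factor conflict in $P$, as we see by putting all other entries at their tops. Moreover, \emph{admissible weights of different factors always conflict}. Indeed, each has a positive optimal slope at some vertex of its factor, and at a vertex of $P$ with these two entries they require moves in different factors.

\begin{proposition}
\label{prop:bound}
Let $0\le k\le m_s$, and let $W$ be a set of at most $k$ admissible weights of $P_s$. At least $\alpha(\m;s,k)$ arborescences of $P$ accept no weight of $W$.
\end{proposition}

\begin{proof}
We use induction on $\dim P$, the case of a point being clear. As $\alpha(\m;s,k)$ is nonincreasing in $k$, we may assume that $|W|=k$.

For $(r,j)\in J(\m;s,k)$, we construct a set $W_{r,j}$ of $j$ admissible weights of $P_r$ and a top facet $F_{r,j}$ of $P_r$. Start from $W_{s,k}:=W$, and from $W_{r,0}:=\varnothing$ for $r\ne s$. Since $P_r$ has at least $m_r>j$ top facets, we can choose $F_{r,j}$ so that its normal $\nu_{r,j}$ is not a positive multiple of a weight of $W_{r,j}$. If $j>0$, Lemma~\ref{lem:key} lets us require in addition that $\nu_{r,j}$ conflicts with a weight of $W_{r,j}$. Then set $W_{r,j+1}:=W_{r,j}\cup\{\nu_{r,j}\}$.

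At most $j^-$ weights of $W_{r,j}$ do not conflict with $\nu_{r,j}$, and they restrict to admissible weights of $F_{r,j}$. Apply the induction hypothesis to them in the facet $P_1\times\dots\times F_{r,j}\times\dots\times P_t$, and extend by Lemma~\ref{lem:extension}. We obtain a family of at least $\alpha(\m^r;r,j^-)$ arborescences of $P$ that accept $\nu_{r,j}$ and no weight of $W_{r,j}$.

Families with the same $r$ are disjoint by construction. Admissible weights of different factors conflict, so families with different $r$ are disjoint too, and no member of any family accepts a weight of $W$. We conclude by Lemma~\ref{lem:recursion}.
\end{proof}

Call $P$ \emph{extremal} if it has exactly $\alpha(\m)$ arborescences. For $t=1$, the \emph{conflict graph} has the top facets as nodes, two of them being joined when their normals conflict. It is connected by Lemma~\ref{lem:key}.

\begin{corollary}
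\label{coro:extremal}
Let $P$ be extremal.
\begin{enumerate}[\rm(1)]
\item Every top face of $P$, viewed as a product of faces of the factors, is extremal.
\item If $t=1$, every arborescence accepts the normal of some member of any given connected set of $\dim P$ top facets.
\end{enumerate}
\end{corollary}

\begin{proof}
Run the previous proof with $W=\varnothing$. By extremality, each family has exactly the guaranteed size, and the families contain all arborescences. Since $F_{r,0}$ is an arbitrary top facet, we get~(1) for facets, and then for all top faces. For~(2), order the given facets so that each one after the first conflicts with an earlier one, and use them as the $F_{1,j}$.
\end{proof}

\subsection{Cases of equality}

In the next three statements, $t=1$ and $d=\dim P$.

\begin{lemma}
\label{lem:dim3}
If $P$ is extremal and $d=3$, then $P$ is a simplex.
\end{lemma}

\begin{proof}
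Modulo $\R c$, the pivot fan is a planar fan with five rays. A nonzero weight $\omega$ that vanishes on two optimal edges at the same vertex lies on one of these rays. If $n_F$ lies on the same ray, then $n_F=\mu\omega+\lambda c$ with $\mu>0$, and $\lambda=0$ since $n_F$ is untied. In particular, the facet normals lie on distinct rays.

Suppose that $P$ is not a simplex. Then it has exactly five facets, and their normals account for all rays. Combinatorially, $P$ is a pyramid over a quadrilateral or a triangular prism. Let $u$ be the bottom of a facet $H$ missing $\vmin$, where we take $H$ to be a quadrilateral in the case of the prism.

In the vertex figure at $u$, the improving edges form a proper arc with distinct ends $E$ and $E'$. So some weight $\omega$ vanishes on $E$ and $E'$, decreases along the other improving edges at $u$, and increases along the remaining ones. By the first paragraph, $\omega$ is a positive multiple of some $n_F$. As $u$ does not maximize $\omega$, the facet $F$ misses the three vertices of $E\cup E'$. In the pyramid, no facet misses three vertices. In the prism, these vertices would form a triangular facet, whereas $E$ and $E'$ are edges of $H$.
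\end{proof}

\begin{lemma}
\label{lem:simpleTop}
If $P$ is extremal, $d\ge4$, and all top facets are simplices, then there are exactly $d$ top facets.
\end{lemma}

\begin{proof}
Otherwise the conflict graph has a connected set $U$ of $d+1$ nodes. Call $F\in U$ \emph{removable} if $U\ssm\{F\}$ is connected. The leaves of a spanning tree of $U$ give at least two removable facets.

Fix a removable $F$, with vertices $u_1,\dots,u_{d-1},\vmax$ in increasing order. For $G\in U\ssm\{F\}$, let $x=x(G)\in\R^{d-1}$ be the slope vector of $n_G|_F$ in the simplex $F$. We have $x_i=0$ if $u_i\in G$, and $x_i>0$ otherwise. Since $n_G$ is untied, \eqref{eq:simplex} gives:
\begin{equation}
\label{eq:noTie}
\text{if $i<k$ and $x_i=x_k>0$, then $x_j<x_i$ for some $i<j<k$.}
\end{equation}

A \emph{chamber with peak $i$} is a maximal braid cone on which $x_1\le\dots\le x_i\ge\dots\ge x_{d-1}$. Its order is determined by the positions of the minima on intervals, so it is a maximal normal cone of $\Asso(d-1)$. Extend the corresponding arborescence of $F$ by Lemma~\ref{lem:extension}. By Corollary~\ref{coro:extremal}(2), the extension accepts $n_G$ for some $G\in U\ssm\{F\}$. This $G$ does not conflict with $F$, and $x(G)$ lies in the chamber. By~\eqref{eq:noTie}, the maximum of $x(G)$ is attained only at $i$.

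At most $d-1$ members of $U\ssm\{F\}$ do not conflict with $F$. So there are exactly $d-1$ of them, and we can name them $G_1,\dots,G_{d-1}$ so that $x(G_i)$ lies in \emph{every} chamber with peak $i$. In particular $u_i\notin G_i$. The remaining member $G_0$ is the only neighbor of $F$ in $U$. We need two more facts.

\smallskip
(A) \emph{$G_i$ conflicts with $G_{i+1}$ for $1\le i\le d-2$.} The weight $n_{G_i}$ has a positive optimal slope at $u_i$, hence a unique optimal neighbor in $P$. This neighbor lies in $F$, as $G_i$ does not conflict with $F$. By~\eqref{eq:simplex} it is $u_{i+1}$, and $u_{i+1}$ is not optimal at $u_i$ for $n_{G_{i+1}}$.

\smallskip
(B) \emph{The bottom of $G_1$ is higher than $u_1$, we have $u_{d-1}\in G_1$, and $u_1\in G_i$ for $i\ge2$.} For $i\ge1$, some arborescence accepts both $n_F$ and $n_{G_i}$. By Lemma~\ref{lem:shadow}, its shadow path contains the bottoms of both facets, and the higher one lies in $F\cap G_i$. This proves the first claim, since $u_1\notin G_1$. It also shows that $x(G_i)$ has a zero coordinate, so $u_{d-1}\in G_1$ and $u_1\in G_{d-1}$. For $1<i<d-1$, both orders of $x_{i-1}$ and $x_{i+1}$ occur among the chambers with peak $i$. These coordinates of $x(G_i)$ are thus equal, and they vanish by~\eqref{eq:noTie}. Hence $u_1\in G_i$.

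\smallskip
Now take two removable facets $F$ and $F'$, and use primes for the objects attached to $F'$. We may assume that $u_1$ is not higher than $u'_1$. Removing $G_0$ isolates $F$, so $F'\ne G_0$, and $F$ and $F'$ do not conflict. Each has a single neighbor in $U$, so~(A) gives $F'\in\{G_1,G_{d-1}\}$ and $F\in\{G'_1,G'_{d-1}\}$.

By~(B), $G'_1$ misses $u_1$. Hence $F=G'_{d-1}$, and $G_0=G'_{d-2}$ by~(A). As $d\ge4$, we get $G'_1\ne G_0$, so~(B) forces $G'_1=G_1$. Therefore $F'=G_{d-1}$.

The simplex $G_1=G_1'$ now contains both $u_{d-1}\in F\ssm F'$ and $u'_{d-1}\in F'\ssm F$, so these vertices are adjacent. Suppose that $u_{d-1}$ is the lower one, the other case being symmetric. At $u_{d-1}$, the only $n_F$-optimal neighbor is $\vmax$, while for $n_{F'}$ the neighbor $u'_{d-1}$ has a larger slope than $\vmax$. So $F$ and $F'$ conflict, a contradiction.
\end{proof}

\begin{proposition}
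\label{prop:simplex}
If $P$ is extremal and $d\ge3$, then $P$ is a simplex.
\end{proposition}

\begin{proof}
We use induction on $d$, starting from Lemma~\ref{lem:dim3}. For $d\ge4$, all top facets are simplices by Corollary~\ref{coro:extremal}(1), and there are $d$ of them by Lemma~\ref{lem:simpleTop}. So $\vmax$ has $d$ pairwise adjacent neighbors, say $v_1,\dots,v_d$ in increasing order. Each top facet is spanned by $\vmax$ and all but one of them, so its bottom is $v_1$ or $v_2$. By Corollary~\ref{coro:extremal}(2) and Lemma~\ref{lem:shadow}, the part of any shadow path above the height of $v_2$ lies in a top facet.

Every edge lies on a shadow path, so all edges at $v_3,\dots,v_d$ lie in top facets. If $P$ had a further vertex, then $\{v_1,v_2\}$ would separate it from $\vmax$. This is impossible, since the graph of a $d$-polytope is $d$-connected~\cite{Bal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
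The inequality is Proposition~\ref{prop:bound} with $k=0$, and (ii)$\Rightarrow$(i) is clear.

(iii)$\Rightarrow$(ii). A parallelogram is the forest program of a $2$-element antichain $\Phi$, for which $\D(\Phi)=\Asso(2)$. So Theorem~\ref{thm:forest} applies.

(i)$\Rightarrow$(iii). By Corollary~\ref{coro:extremal}(1), each factor is extremal. Those of dimension at least $3$ are simplices by Proposition~\ref{prop:simplex}. Let $P_s$ be a polygon. Since $\dim P\ge3$, there is another factor, and we take a top edge $E$ in it. Then $P_s\times E$ is extremal, so it has $\alpha(2,1)=6$ arborescences. An arborescence of $P_s$ with $\ell\ge2$ directions yields at least $\ell+1$ arborescences of $P_s\times E$, by varying the slope of $E$. Both arborescences of $P_s$ therefore use two directions. By Theorem~\ref{thm:converse}, $P_s$ is a triangle or a parallelogram.
\end{proof}

\begin{remark}
\label{rem:special}
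Proposition~\ref{prop:simplex} needs more than genericity. Consider the pyramid with base $(0,0,0)$, $(3,0,3)$, $(2,2,4)$, $(0,3,3)$ and apex $(0,0,6)$, and let $c$ be the last coordinate. The arborescence of a weight $(a,b,0)$ records exactly the signs of $a$ and $b$ and the largest of $0,a,b$. So the pivot polytope is a pentagon, as for the tetrahedron.

We leave open whether the inequality of Theorem~\ref{thm:bound} holds for all generic directions, and whether it extends to the numbers of faces of every dimension.
\end{remark}

\end{document}
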